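# Elementary proofs of the Dalibard–Saint-Raymond theorems on the thin-layer β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Saint-Raymond constructed approximate wind-driven stationary flows in a thin, rapidly rotating layer whose Coriolis factor vanishes at the equator. They also showed that the waves in this layer disperse. We give short proofs of both theorems. The stationary flow is given by one formula, which is regular at the equator and satisfies all boundary conditions exactly. The three-dimensional waves reduce exactly to a one-dimensional transport system, which yields an explicit decay estimate without semiclassical analysis.

## 1. Results

Let $\omega_h=\mathbb T\times\mathbb R$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\omega=\omega_h\times(0,1)$, and let $0<\varepsilon\le1$. Write $u_h=(u_1,u_2)$, $u_h^\perp=(-u_2,u_1)$ and $\operatorname{rot}u_h=\partial_xu_2-\partial_yu_1$. A bar denotes the mean in $x$, and $\partial_x^{-1}$ is the mean-zero primitive of a mean-zero function. The $L^2$ norm is $\|\cdot\|$, and the norm of $L^2(0,1;H^{-1}(\omega_h))$ is $\|\cdot\|_{-1}$.

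The model of [DS], with Coriolis factor $b(y)$, horizontal viscosity $\nu>0$ and wind stress $\sigma(x,y)$, consists of the operator
$$\mathcal L(u,p)=\big(\varepsilon^{-1}b\,u_h^\perp+\nabla_hp,\ \varepsilon^{-2}\partial_zp\big)-\nu\Delta_hu-\varepsilon\partial_z^2u$$
and the constraints
$$\operatorname{div}u=0,\qquad u_3|_{z=0,1}=0,\qquad \partial_zu_h|_{z=0}=0,\qquad \partial_zu_h|_{z=1}=\varepsilon^{-2}\sigma. \tag{1}$$

### Stationary flows

Assume that $b$ is Lipschitz and
$$b(0)=0,\quad \Lambda^{-1}\le b'\le\Lambda,\qquad \sigma\in H^2\cap W^{2,\infty},\quad |\sigma|=O(y^2),\quad \bar\sigma_1=0. \tag{H}$$
The hypotheses of [DS, Theorem 1.1] imply (H). Constants $C$ depend only on $\Lambda$, and constants $K$ may also depend on $\sigma$. Let
$$\psi_0=\frac{1}{b'}\,\partial_x^{-1}\operatorname{rot}\sigma$$
be Sverdrup's stream function.

**Theorem A.** *Assume (H) and $\nu=o(\varepsilon)$. There are $u,p\in H^1(\omega)$ satisfying (1) and $\mathcal L(u,p)=r^1+r^2$, where, as $\varepsilon\to0$,*
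$$\|r_h^1\|+\varepsilon\|r_3^1\|=o(1),\qquad \|r_h^2\|_{-1}+\varepsilon\|r_3^2\|_{-1}=o(\sqrt\nu). \tag{2}$$
*Moreover $u=u^{BL}+u^{int}$, where $u_h^{int}$ is independent of $z$, $u_3^{int}$ is linear in $z$, and*
$$\varepsilon|u_h^{BL}|+|u_3^{BL}|\le K e^{-\sqrt{|y|}\,(1-z)/(C\varepsilon)}, \tag{3}$$
$$\|u_h^{BL}\|\le C\varepsilon^{-1/2}\|\sigma\|_{H^1},\qquad \|u_3^{BL}\|\le K\sqrt\varepsilon, \tag{4}$$
$$\|u^{int}\|\le C\big(\|\sigma\|_{H^2}+\|\nabla\psi_0\|\big). \tag{5}$$

This gives [DS, Theorem 1.1]. For small $\varepsilon$, (4) improves their bound $\|u_3^{BL}\|\le C\|\sigma\|_{H^1}$. If $b''$ is bounded, then $\|\nabla\psi_0\|\le C_b\|\sigma\|_{H^2}$, and (5) is their interior bound.

Their statement assumes only that $b''$ is *locally* bounded, but their interior estimate needs control of $b''$ at infinity. Section 4.1 shows that the statement is false without such control. Conclusions (1)–(4) need no assumption on $b''$.

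### Waves

Let $b=\beta y$ with $\beta>0$, and let $\sigma=0$. The energy norm is $\|v\|_\varepsilon=\|(v_h,\varepsilon v_3)\|$. Its restriction to $|y|\le L$ is $\|v\|_{\varepsilon,L}$.

Extend $v_h$ and $p$ evenly, and $v_3$ oddly, to 2-periodic functions of $z$. This encodes the boundary conditions. A solution is a real divergence-free field $v\in C([0,\infty);L^2)$ satisfying $\partial_tv+\mathcal L(v,p)=0$ in distributions. The Fourier variables are $(k,\eta,m)\in\mathbb Z\times\mathbb R\times\pi\mathbb Z$, and $\Pi_N$ is the projection onto $|k|,|\eta|,|m|\le N$.

The initial datum $v^0$ may be fixed, as in [DS, Lemma 4.2 and Proposition 5.1]. More generally, we let $(v_h^0,\varepsilon v_3^0)$ vary in a compact subset of $L^2$. Then
$$\tau_N:=\sup_\varepsilon\|(1-\Pi_N)v^0\|_\varepsilon\to0\qquad(N\to\infty).$$
Write $v=v_S+v_R+v_G$, where $v_S+v_R=(\int_0^1v_h\,dz,0)$ and $v_S$ is the $x$-mean of this field.

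**Theorem B.** *Let $\nu=\nu(\varepsilon)\ge0$ be arbitrary.*

1. *We have $\partial_tv_S=\nu\partial_y^2v_S$, and $\zeta=\operatorname{rot}v_R$ satisfies $\partial_t\zeta+\frac\beta\varepsilon\partial_x\Delta_h^{-1}\zeta=\nu\Delta_h\zeta$.*
2. *For all $t,L>0$, $\|v_R(t)\|_{\varepsilon,L}\to0$ as $\varepsilon\to0$.*
3. *If $\varepsilon N\le1$ and $\beta t\ge4$, then*
$$\|v_G(t)\|_{\varepsilon,L}\le\Big(2L^{1/2}N^{3/4}(\beta t)^{-1/4}+\sqrt{\varepsilon N}\Big)\|v^0\|_\varepsilon+\tau_N. \tag{6}$$
*Hence $\|v_G(t)\|_{\varepsilon,L}\to0$ as $(\varepsilon,t)\to(0,\infty)$, with no relation imposed between $\varepsilon$ and $t$.*
4. *Let $\varepsilon N\le1$ and $t\ge0$. Up to a total error of energy norm at most $\sqrt{\varepsilon N}\|v^0\|_\varepsilon+\tau_N$, each mode $(k,m)$ of $v_G(t)$ has its $y$-frequencies within $2N$ of $\pm s(t)/\varepsilon$, where*
$$\dot s=\beta|m|(m^2+\varepsilon^2k^2+s^2)^{-1/2},\qquad s(0)=0.$$

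This gives [DS, Theorem 1.3], without its restriction $\nu=O(\varepsilon^2)$. The precise form of their result, Proposition 5.1, concerns the horizontal velocity, and they note that $v_3$ is unbounded. Section 4.2 confirms that the weight $\varepsilon$ on $v_3$ cannot be dropped.

### Previous proofs and what is new

The only earlier proofs I know are those in [DS]. The later works [GPS] and [R] treat different models: shallow-water waves and the equatorial Ekman layer of a sphere.

For the stationary theorem, [DS, §§2–3] start from the half-space Ekman layer, which is singular at the equator. They truncate $b$ there using two parameters and estimate separately in three latitude zones. They then build the interior flow from the Ekman pumping, and construct and estimate a further corrector for the bottom boundary conditions.

We separate the depth average from the rest of the flow and solve the vertical equation on $(0,1)$. The equatorial truncation, the zones and the corrector all disappear. The finite-depth profile goes back to Stommel [St], and the depth-averaged equations to Sverdrup [Sv] and Munk [M]. What is new is that they prove the theorem, at its stated regularity, from a single scalar profile estimate.

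For the waves, [DS, §5] use pseudodifferential diagonalization, following [CGPS], and Wigner measures. We use an exact change of unknowns and an energy-flux inequality. The unknowns are the classical Orr–Sommerfeld–Squire pair. The flux argument is a linear version of Delgado's argument for Dirac equations [D]; see also [C, MO]. The reduction of this model and estimate (6) appear to be new. The easy Rossby part uses the same Fourier formula as [DS].

No result of [DS] is used below. We do not discuss their variant on $\mathbb T^2$ or their application to the thermocline.

## 2. Proof of Theorem A

We may assume $\nu\le\varepsilon$. Identify horizontal vectors with complex numbers, so that $u_h^\perp=iu_h$. Put
$$a=\frac{|\nabla\sigma|}{|y|}+\frac{|\sigma|}{y^2}.$$
By (H), $\sigma$ and $\nabla\sigma$ vanish on $y=0$, and $a$ is bounded. Hardy's inequality states that $\|f/y^n\|\le2\|\partial_yf/y^{n-1}\|$ for $n=1,2$ when $f|_{y=0}=0$. It gives
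$$\|\sigma/y\|\le C\|\sigma\|_{H^1},\qquad \|a\|\le C\|\sigma\|_{H^2},\qquad |y|^ra\in L^2\quad(-\tfrac12<r\le1). \tag{7}$$
The last assertion holds because $a\in L^\infty$ and $ya\in L^2$.

### 2.1. The vertical profile

For $\theta\in\mathbb R$ and $0\le z\le1$, define
$$S(\theta,z)=\frac{\sinh\lambda z}{\sinh\lambda},\quad \lambda^2=i\theta,\qquad\qquad G(\theta,z)=\frac{S(\theta,z)-z}{i\theta}.$$
The function $S$ is meromorphic in $\lambda^2$, with poles only at $-n^2\pi^2$ for $n\ge1$, and $S(0,z)=z$. So **both $S$ and $G$ are smooth through $\theta=0$**. They satisfy
$$\partial_z^2G=S=i\theta G+z,\qquad G|_{z=0,1}=0. \tag{8}$$

**Lemma 1.** *For $0\le j\le2$ and $l=0,1$,*
$$|\partial_\theta^j\partial_z^lS|\le C(1+|\theta|)^{l/2-j}e^{-\sqrt{|\theta|}(1-z)/2},\qquad |\partial_\theta^jG|\le C(1+|\theta|)^{-1-j}.$$

*Proof.* For $|\theta|\le1$ this follows from smoothness. For $|\theta|\ge1$, consider the complex disc $|\theta'-\theta|\le|\theta|/4$. On it, the root $\lambda$ of $i\theta'$ with positive real part satisfies
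$$(\operatorname{Re}\lambda)^2=\tfrac12\big(|\theta'|+\operatorname{Re}(i\theta')\big)\ge|\theta|/4.$$
The formula $S=(e^{-\lambda(1-z)}-e^{-\lambda(1+z)})/(1-e^{-2\lambda})$ gives the first bound with $j=0$ throughout the disc. Cauchy's estimate gives $j=1,2$. The bound for $G$ follows by Leibniz's rule. ∎

### 2.2. The depth-averaged flow

Let $\mu=\varepsilon\nu$ and $Z=(\bar\sigma_2/b,0)$. Then $\operatorname{div}Z=0$ and $bZ^\perp=\bar\sigma$. By (7), $\|Z\|_{H^1}\le C\|\sigma\|_{H^2}$.

**Lemma 2.** *There are $U,q\in H^1(\omega_h)$ with $\operatorname{div}U=0$ and*
$$bU^\perp+\nabla q-\mu\Delta(U-Z)=\sigma+e,\qquad \|e\|\le K\varepsilon^2,\qquad \|U\|\le C(\|\sigma\|_{H^2}+\|\nabla\psi_0\|).$$

*Proof.* Let $H^j_*$ be the real functions in $H^j$ with zero $x$-mean, normed by $\|(-\Delta)^{j/2}\cdot\|$. For any $\psi_0\in H^0_*$, the Lax–Milgram theorem gives a unique $\psi\in H^2_*$ such that
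$$\mu\int\Delta\psi\,\Delta\phi+\int b'(\psi-\psi_0)\,\partial_x\phi=0\qquad\text{for all }\phi\in H^2_*.$$
The form is coercive because $\int b'\psi\,\partial_x\psi=0$.

Taking $\phi=\partial_x^{-1}\psi$ gives $\int b'\psi^2=\int b'\psi\psi_0$, so $\|\psi\|\le\Lambda\|\psi_0\|$. If $\psi_0\in H^2_*$, taking $\phi=\psi-\psi_0$ gives $\|\Delta\psi\|\le\|\Delta\psi_0\|$. Interpolating the linear map $\psi_0\mapsto\psi$ between $H^0_*$ and $H^2_*$, we obtain
$$\|\nabla\psi\|\le\sqrt\Lambda\,\|\nabla\psi_0\|.$$

For Sverdrup's $\psi_0$, we have solved Munk's equation $b'\partial_x\psi-\mu\Delta^2\psi=\operatorname{rot}\sigma$. In particular $\psi\in H^4$. The field
$$Y=\sigma-\bar\sigma-(0,b'\psi)+\mu\Delta\nabla^\perp\psi\in L^2$$
has zero curl and zero $x$-mean. Hence $Y=\nabla P$ with $P=\partial_x^{-1}Y_1\in H^1$.

Since $b$ is unbounded, we cut off $\psi$ to keep the pressure in $H^1$. Choose $\varphi\in C_c^\infty(\omega_h)$ with $\|\varphi-\psi\|_{H^3}\le\varepsilon^2\|\sigma\|_{H^2}$, and set
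$$U=Z+\nabla^\perp\varphi,\qquad q=P+b\varphi.$$
The required equation holds with $e=(0,b'(\varphi-\psi))-\mu\Delta\nabla^\perp(\varphi-\psi)$, and both bounds follow. ∎

### 2.3. The solution

Put $\delta=(\nu/\varepsilon)^{1/4}\to0$ and $h=\varepsilon^{3/2}\delta$. We use a function $B$ with
$$B(0)=0,\qquad \Lambda^{-1}\le B'\le\Lambda,\qquad |B-b|\le\Lambda h,\qquad |B''|\le\Lambda/h.$$
If $b''$ is bounded and $\varepsilon$ is small, simply take $B=b$. In general, $B(y)=h^{-1}\int_0^h(b(y+s)-b(s))\,ds$ works.

With $\theta=B(y)/\varepsilon^2$, define
$$\boxed{\ W=\varepsilon^{-2}\sigma\,G(\theta,z),\qquad u=\big(U+\partial_zW,\ -\operatorname{div}_hW\big),\qquad p=q/\varepsilon.\ }$$
Write $E(y,z)=S(\theta,z)$. By (8),
$$W|_{z=0,1}=0,\qquad \partial_z^2W=\varepsilon^{-2}\sigma E,\qquad iB\,\partial_zW-\varepsilon^2\partial_z^3W=-\sigma.$$
Since $E|_{z=0}=0$ and $E|_{z=1}=1$, all of (1) holds exactly. Together with Lemma 2, these identities give $\mathcal L(u,p)=r^1+r^2$, where
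$$\begin{aligned}
r_h^1&=\varepsilon^{-1}\big(e+i(b-B)\partial_zW\big), & r_h^2&=-\nu\Delta_h(Z+\partial_zW),\\
r_3^1&=\varepsilon^{-1}\operatorname{div}_h(\sigma E), & r_3^2&=\nu\Delta_h\operatorname{div}_hW.
\end{aligned} \tag{9}$$

Let $M=\sigma/(iB)$ be the Ekman transport, so that $W=M(E-z)$. The decomposition of $u$ is
$$u^{BL}=\big(M\partial_zE,\ -\operatorname{div}_h(ME)\big),\qquad u^{int}=\big(U-M,\ z\operatorname{div}_hM\big).$$

### 2.4. Estimates

We have $|M|/|y|+|\nabla M|\le Ca$. Thus $M$ is Lipschitz across the equator, and $\|M\|_{H^1}\le C\|\sigma\|_{H^2}$. With Lemma 2, this proves (5).

Since $|\theta|$ is comparable to $|y|/\varepsilon^2$, Lemma 1 gives (3). After integration in $z$, it also gives
$$\begin{aligned}
\|E\|_{L^2_z}+|y|\,\|\partial_yE\|_{L^2_z}&\le C\varepsilon^{1/2}|y|^{-1/4},\\
\|\partial_zE\|_{L^2_z}+|y|\,\|\partial_y\partial_zE\|_{L^2_z}&\le C\varepsilon^{-1/2}(1+|y|^{1/4}).
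\end{aligned}$$
The product rule then yields
$$\begin{aligned}
\|M\partial_zE\|&\le C\varepsilon^{-1/2}(\|\sigma\|+\|\sigma/y\|), &
\|\nabla_h(ME)\|&\le C\varepsilon^{1/2}\big\||y|^{-1/4}a\big\|,\\
\|\nabla_h(M\partial_zE)\|&\le C\varepsilon^{-1/2}\big\|(1+|y|^{1/4})a\big\|, &
\|\nabla_h(\sigma E)\|&\le C\varepsilon^{1/2}\big\||y|^{3/4}a\big\|.
\end{aligned}$$
All the right-hand sides are finite by (7). The first line proves (4). Since $\partial_zW=M\partial_zE-M$, we also have
$$\|\partial_zW\|+\|\nabla_h\partial_zW\|\le K\varepsilon^{-1/2}.$$

Because $G$ is smooth, $W$ is locally $W^{2,\infty}$, including across $y=0$. The bound on $G$ in Lemma 1 gives
$$|\nabla_h^2W|\le C\,\frac{|\nabla^2\sigma|+a}{\varepsilon^2+|y|}+C|B''|a.$$
The numerator is bounded, so $\|\nabla_h^2W\|\le K(\varepsilon^{-1}+h^{-1})$.

These bounds and $\partial_z^2W=\varepsilon^{-2}\sigma E\in L^2$ show that $u\in H^1(\omega)$. Inserting them in (9), we find
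$$\begin{aligned}
\|r_h^1\|&\le K(\varepsilon+\delta), & \|r_h^2\|_{-1}&\le K\sqrt\nu\,\delta^2,\\
\varepsilon\|r_3^1\|&\le K\sqrt\varepsilon, & \varepsilon\|r_3^2\|_{-1}&\le K\sqrt\nu\,(\sqrt\nu+\delta).
\end{aligned}$$
This proves (2), and Theorem A. ∎

## 3. Proof of Theorem B

Put $D=\partial_t-\nu\Delta_h-\varepsilon\partial_z^2$ and $\Omega=\partial_zv_1-\varepsilon^2\partial_xv_3$. Eliminating the pressure gives
$$\begin{aligned}
D\Omega&=\tfrac{\beta y}\varepsilon\,\partial_zv_2,\\
D(\partial_xv_2-\partial_yv_1)&=\tfrac\beta\varepsilon\,(y\partial_zv_3-v_2),\\
D(\partial_zv_2-\varepsilon^2\partial_yv_3)&=-\tfrac{\beta y}\varepsilon\,\partial_zv_1.
\end{aligned} \tag{10}$$

### 3.1. The depth average

The field $v_S$ is divergence-free, square integrable and independent of $x$, so its second component vanishes. Averaging the first momentum equation then gives its heat equation. Averaging the second line of (10) in $z$ and removing the $x$-mean gives the equation for $\zeta$. This proves part 1.

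It follows that $v_R$ evolves componentwise by the Fourier multiplier
$$\exp\Big(\frac{i\beta kt}{\varepsilon(k^2+\eta^2)}-\nu t(k^2+\eta^2)\Big),\qquad k\ne0.$$
This is a contraction. By compactness and density, it suffices to prove part 2 for a fixed scalar datum with a single $k\neq0$ and Fourier transform in $C_c^\infty(\mathbb R\setminus\{0\})$. On its support the phase has no critical point. There the damping factor and its $\eta$-derivative are bounded uniformly in $\nu t$. One integration by parts in $\eta$ bounds the solution by $O(\varepsilon/t)$, uniformly for $|y|\le L$. This proves part 2.

### 3.2. An exact reduction

Apply $\varepsilon^2\partial_x$ to the second line of (10) and $\partial_z$ to the third. Adding and using $\operatorname{div}v=0$, we get
$$D(\varepsilon^2\Delta_h+\partial_z^2)v_2=-\tfrac{\beta y}\varepsilon\,\partial_z\Omega-\varepsilon\beta\,\partial_xv_2. \tag{11}$$

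Fix $k$ and $m>0$; the modes with $m<0$ are complex conjugates of these. Set
$$s=\varepsilon\eta,\qquad \kappa=\sqrt{m^2+\varepsilon^2k^2},\qquad \rho=\sqrt{\kappa^2+s^2},$$
$$c(s)=\frac{\beta m}\rho,\qquad \gamma=\frac{\varepsilon\beta k}{\rho^2},\qquad d=\nu(k^2+\eta^2)+\varepsilon m^2.$$
Multiplication by $y$ becomes $i\varepsilon\partial_s$. So (11) and the first line of (10) become
$$(\partial_t+d)(\rho\hat v_2)=-c\,\partial_s\hat\Omega+i\gamma\rho\hat v_2,\qquad (\partial_t+d)\hat\Omega=-\partial_s(c\rho\hat v_2). \tag{12}$$

Define
$$f_\pm=\frac{\rho\hat v_2\pm\hat\Omega}{\sqrt2\,\kappa}.$$
We have $m\hat v_1-\varepsilon k(\varepsilon\hat v_3)=-i\hat\Omega$ and $\varepsilon k\hat v_1+m(\varepsilon\hat v_3)=-s\hat v_2$. Thus $(f_+,f_-)$ parametrizes the divergence-free vectors at each frequency, and
$$|f_+|^2+|f_-|^2=|\hat v_h|^2+\varepsilon^2|\hat v_3|^2. \tag{13}$$
Adding and subtracting the equations (12) gives
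$$\Big(\partial_t+d-\frac{i\gamma}2\Big)f_\pm\pm\Big(c\,\partial_s+\frac{c'}2\Big)f_\pm=\frac{i\gamma\mp c'}2\,f_\mp.$$

Now put $X=\int_0^s ds'/c(s')$ and $F_\pm=\sqrt{c/\varepsilon}\,f_\pm$. This is a unitary map from $L^2(\mathbb R,d\eta)$ onto $L^2(\mathbb R,dX)$. With $Q=d-i\gamma/2$ and $V=(i\gamma-c')/2$, the system becomes
$$(\partial_t+\partial_X+Q)F_+=VF_-,\qquad (\partial_t-\partial_X+Q)F_-=-V^*F_+, \tag{14}$$
where $V^*$ is the complex conjugate of $V$. Here $\operatorname{Re}Q\ge0$. Since $|c'|\le\beta m/\rho^2$, we have $|V|\le\beta\kappa/(2\rho^2)$, and therefore
$$\int|V|^2\,dX\le\frac{\beta\kappa^2}{4m}\int_{\mathbb R}\frac{ds}{\rho^3}=\frac\beta{2m}. \tag{15}$$

### 3.3. Removing the coupling

**Lemma 3.** *Let $Q,V$ be smooth, with $\operatorname{Re}Q\ge0$ and $V\in L^2\cap L^\infty$. Let $T(t)$ be the solution operator of (14), and let $T_0(t)$ be the one with $V=0$. Both are contractions on $L^2$, and for all $t\ge0$,*
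$$\|(T(t)-T_0(t))F^0\|\le2^{-1/2}\|V\|\,\big(\|F^0_+\|_{L^1}+\|F^0_-\|_{L^1}\big).$$

*Proof.* The operator $T_0$ is damped translation at speeds $\pm1$. Duhamel iteration constructs $T$ and shows that it preserves $C_c^\infty$. For such data,
$$\partial_t(|F_+|^2+|F_-|^2)+\partial_X(|F_+|^2-|F_-|^2)\le0.$$
Integration over $\mathbb R$ gives the contraction property. Integration over $X>X_0+t$ gives
$$\frac d{dt}\int_{X_0+t}^\infty|F|^2\,dX\le-2|F_-(t,X_0+t)|^2.$$
Hence $\int_0^\infty|F_-(t,X_0+t)|^2dt\le\frac12\|F^0\|^2$. Solving the equation for $F_+$ along the same line, we get
$$\big|\big((T(t)-T_0(t))F^0\big)_+(X_0+t)\big|\le\int_0^t|VF_-|(t',X_0+t')\,dt'\le2^{-1/2}\|V\|\,\|F^0\|.$$
The other component is symmetric. So $T-T_0$ maps $L^2$ to $L^\infty\times L^\infty$ with norm at most $2^{-1/2}\|V\|$.

After the reflection $X\mapsto-X$, the adjoint system again has the form (14), with the same $\|V\|$. The same bound therefore holds for $T^*-T_0^*$, and duality gives the claim. ∎

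Pairing with smooth, compactly supported solutions of the adjoint system also shows that every distributional solution of (14) in $C_tL^2$ equals $T(t)F^0$.

### 3.4. Conclusion

By contraction, replacing $v^0$ by $\Pi_Nv^0$ costs at most $\tau_N$. Let $\varepsilon N\le1$. On the support of each remaining mode, $\rho^2\le m^2+2\le4m^2$, so $c\ge\beta/2$. Thus $F^0$ is supported in
$$|X|\le\ell:=2\varepsilon N/\beta.$$
By Lemma 3, (15) and Cauchy–Schwarz, for all $t\geq 0$,
$$\|(T(t)-T_0(t))F^0\|\le\sqrt{\beta\ell/m}\,\|F^0\|\le\sqrt{\varepsilon N}\,\|F^0\|. \tag{16}$$

The function $T_0(t)F^0$ is supported in the two intervals $|X\mp t|\le\ell$. Their centres correspond to $\eta=\pm s(t)/\varepsilon$, and $d\eta=c\,dX/\varepsilon$ with $c\le\beta$. Since the modes are orthogonal, this proves part 4.

These intervals shrink in the variable $\eta$ as $t$ grows. Indeed, $|X|\le\rho^2/(\beta m)$, so $c\le\sqrt{\beta m/|X|}$. If $\beta t\ge4$, then $|X|\ge t/2$ on both intervals. Their total length in $\eta$ is therefore at most
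$$A=\frac{4\ell}\varepsilon\sqrt{\frac{2\beta m}t}\le8\sqrt2\,N^{3/2}(\beta t)^{-1/2}.$$
If the Fourier transform of $\phi(y)$ is supported in a set of measure $A$, Cauchy–Schwarz gives $\|\phi\|_\infty^2\le\frac A{2\pi}\|\phi\|^2$. Hence
$$\int_{-L}^L|\phi|^2\,dy\le4LN^{3/2}(\beta t)^{-1/2}\|\phi\|^2.$$
Apply this to the field $(v_h,\varepsilon v_3)$ corresponding to $T_0(t)F^0$ under (13). Summing over the orthogonal modes $(k,m)$ and adding the errors (16) and $\tau_N$ gives (6). Letting $(\varepsilon,t)\to(0,\infty)$ and then $N\to\infty$ completes the proof. ∎

## 4. Two examples

These examples are not used in the proofs. They justify the two remarks in Section 1 about the statements in [DS].

### 4.1. The interior bound needs a condition at infinity

Suppose $u$ satisfies (1) and (2), and put $U=\int_0^1u_h\,dz$. Then $\operatorname{div}U=0$. Integrating the horizontal equation in $z$ and taking its curl gives
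$$b'U_2-\operatorname{rot}\sigma=\varepsilon\operatorname{rot}\Big(\nu\Delta U+\int_0^1(r_h^1+r_h^2)\,dz\Big). \tag{17}$$
If $U$ is bounded in $L^2$, any weak limit $U^0$ satisfies $U^0-\bar U^0=\nabla^\perp\psi_0$. So the condition $\nabla\psi_0\in L^2$ in (5) is necessary for a bounded depth-averaged flow.

The hypothesis $b\in W^{2,\infty}_{loc}$ does not even guarantee a solution with $\|u_h\|=O(\varepsilon^{-1/2})$. Take a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le\frac12$. Put $\chi_j(y)=\chi(y-j)$ and $N_j=64^j$, and define
$$b(0)=0,\qquad \frac1{b'}=1+\sum_{j\ge1}\chi_j\cos(N_jy),\qquad \sigma=\Big(0,\ \sin x\sum_{j\ge1}2^{-j}\chi_j\Big),\qquad \nu=\varepsilon^2.$$
All the hypotheses printed in [DS, Theorem 1.1] hold.

Let $N=N_j$, and test (17) against $\phi=g/b'$, where $g=\cos x\,\chi_j\cos(Ny)$. As $j\to\infty$,
$$\|\phi\|_{H^l}=O(N^l),\qquad \int\phi\operatorname{rot}\sigma\sim2^{-j}\,\frac\pi2\int\chi^3.$$
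Also $\int U_2g=O(\|U\|/N)$, because $U$ is orthogonal to $\nabla(N^{-1}\cos x\,\chi_j\sin Ny)$. Hence
$$2^{-j}\lesssim(N^{-1}+\varepsilon^3N^3)\|U\|+\varepsilon N+\varepsilon^2N^2.$$
The estimates printed in [DS] would give $\|U\|=O(\varepsilon^{-1/2})$. At $\varepsilon=N^{-4/3}$, this yields $2^{-j}\lesssim N^{-1/3}=4^{-j}$, a contradiction.

### 4.2. The weight on $v_3$ and the exponent $1/4$ are sharp

Let $\nu=O(\varepsilon^2)$ and $v^0=(g(y)\cos\pi z,0,0)$, where $g$ is real, $\hat g\in C_c^\infty$ and $g(0)\ne0$. Here $k=0$ and $m=\pi$, so $s(t)$ does not depend on $\varepsilon$. Fix $t>0$ and put
$$\alpha=\frac{c(0)}{c(s(t))}=\sqrt{1+s(t)^2/\pi^2},\qquad J=\exp\Big(-\frac\nu{\varepsilon^2}\int_0^ts(t')^2\,dt'\Big).$$
The factor $J$ is bounded below as $\varepsilon\to0$.

For bounded $\xi$, the characteristic ending at $\eta=\pm s(t)/\varepsilon+\xi$ starts at $\eta=\alpha\xi+O(\varepsilon)$. So (16) gives
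$$f_\pm\big(t,\pm s(t)/\varepsilon+\xi\big)=J\sqrt\alpha\,f_\pm(0,\alpha\xi)+o(1)\quad\text{in }L^2(d\xi).$$
Return to $v$, and write $\Theta=s(t)y/\varepsilon$. Up to $o(1)$ in $L^2(\omega)$,
$$(v_1,v_2,\varepsilon v_3)=\frac J{\sqrt\alpha}\,g\Big(\frac y\alpha\Big)\Big(\cos\Theta\cos\pi z,\ -\frac1\alpha\sin\Theta\cos\pi z,\ \frac{s(t)}{\pi\alpha}\cos\Theta\sin\pi z\Big).$$

Since $g$ is analytic, $v_3(t)$ has $L^2$ norm of order $1/\varepsilon$ on every ball in $\omega$. The unweighted local norm therefore cannot tend to zero in the joint limit.

The envelope spreads by the factor $\alpha$, which is independent of $\varepsilon$. This is the slow propagation described in [DS]. Finally, $\alpha\sim\sqrt{2\beta t/\pi}$ as $t\to\infty$, and $J\to1$ as $\varepsilon\to0$ when $\nu=o(\varepsilon^2)$. So the rate $t^{-1/4}$ in (6) is attained.
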